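# On the regularization of the Painlevé paradox with many contacts: impact without collision is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a rigid mechanism with finitely many unilateral contacts and Coulomb friction, and we replace each contact by a stiff spring and damper. For one slipping contact, explicit inequalities tell whether the stiff limit contains an impact without collision (IWC). We prove that no such rule exists for many contacts. There is a single mechanism, with rational coefficients and one adjustable weight, for which no algorithm can separate the weights that produce IWC from those that produce smooth motion. Both outcomes survive small changes in all the data, so even a generic classification is impossible. The result holds for every positive rational value of the friction coefficient and of the damping.

## 1 Introduction

The equations of a rigid body with unilateral contacts and Coulomb friction need not determine its motion. There may be several consistent accelerations, or none, and the velocity may jump although no contact has a normal approach speed. These effects are known as the *Painlevé paradox* and *impact without collision* (IWC); see the reviews [4, 18]. A standard remedy is to make the contacts compliant and let their stiffness tend to infinity.

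For one contact this remedy is well understood. Hogan and Kristiansen [10] used two scalings, joined by a blowup, to show that the paradox corresponds to a saddle in the fast contact dynamics. One branch of its unstable manifold leads to lift-off. The other amplifies a microscopic indentation into IWC. They obtained an exact formula separating the two outcomes. Regularization has also been used to study dynamic jam [11, 16] and the rod in three dimensions [5].

Much less is known for several contacts. Dupont and Yamajako [7] showed that even a unique rigid solution can be unstable. Várkonyi [20] divided systems with two slipping contacts into finitely many classes, and examined in each the consistency and stability of the contact modes and of IWC. He presented his findings as evidence that rigid body mechanics with friction cannot be made into a complete theory. Set-valued models have solutions for any number of contacts [9], but they do not select one. The problem that remains is to say, from the data of a general system, which outcome the regularization selects (compare Questions 1 and 3 of Champneys and Várkonyi [4]).

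Some lower bounds on the difficulty of related problems are known. Baraff [2] proved that the existence of non-impulsive contact forces is an NP-complete question. Such a question can still be answered by enumerating contact modes. Reif and Sun [17] simulated a Turing machine with frictional linkages, and deduced that it is undecidable whether a sequence of legal movements reaches a given configuration. Undecidability of long-term behaviour is known for ideal particle and billiard systems [13, 14]. None of these results concerns the selection of a solution at a single instant.

In this paper, we show that the selection problem has no algorithmic solution, even for generic data. We use the idea of [10] that an event on the microscopic scale is carried by an unstable direction to a finite jump in velocity. The new ingredient is that, with enough contacts, the microscopic dynamics can run an arbitrarily long computation first. In the stiff limit this computation takes no time, and its answer decides whether IWC occurs.

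Section 2 sets out the model, and Section 3 states our results, Theorems 1 and 2. These are proved in Sections 4 and 5. Section 6 discusses their scope and Section 7 concludes.

## 2 The Painlevé problem with many contacts

Consider a mechanism with coordinates $q\in\mathbb R^M$, constant coefficients and $N$ planar point contacts. We choose the coordinates so that the mass matrix is the identity. Contact $j$ has gap $y_j=\mathbf n_j\cdot q$ and slip velocity $\mathbf t_j\cdot\dot q$. With a constant load $f$, normal forces $F_j$ and friction coefficient $\mu>0$, the motion obeys
$$\ddot q=f+\sum_{j=1}^N F_j(\mathbf n_j-\mu\sigma_j\mathbf t_j),\qquad \sigma_j\in\operatorname{Sign}(\mathbf t_j\cdot\dot q),\tag{1}$$
where $\operatorname{Sign}(0)=[-1,1]$. The friction cone is *pointed* if some vector has positive scalar product with all the vectors $\mathbf n_j\pm\mu\mathbf t_j$.

The mechanism starts at $q=0$ with velocity $v_0\neq0$. Every contact touches and none collides. The contacts in a set $\mathcal S$ start with zero slip velocity, and the others slip:
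$$\mathbf n_j\cdot v_0=0\ \ \text{for all }j,\qquad \mathbf t_j\cdot v_0=0\ \ (j\in\mathcal S),\qquad \mathbf t_j\cdot v_0>0\ \ (j\notin\mathcal S).\tag{2}$$
For fixed $M,N,\mathcal S$, the *data* $D=(\mathbf n_j,\mathbf t_j,f,v_0)$ satisfying (2) form a smooth semialgebraic manifold $\mathcal D$.

### 2.1 Constraint-based formulation

For rigid contacts we require $y_j\ge0$, $F_j\ge0$ and $y_jF_j=0$. If all loaded contacts slip forwards, then
$$\ddot y=b+PF,\qquad b_j=\mathbf n_j\cdot f,\qquad P_{jk}=\mathbf n_j\cdot(\mathbf n_k-\mu\mathbf t_k).\tag{3}$$
For $N=1$ the paradox occurs when $P<0$. It is inconsistent for $b<0$ and indeterminate for $b>0$.

### 2.2 Compliance-based formulation

We use the linear contact law of [10], with stiffness $\epsilon^{-2}$ and damping $\delta\epsilon^{-1}$:
$$F_j=\Phi(-\epsilon^{-2}y_j,\,-\delta\epsilon^{-1}\dot y_j),\qquad \Phi(z,w)=\begin{cases}\max\{z+w,0\},& z\ge0,\\ 0,& z<0.\end{cases}\tag{4}$$
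We allow a microscopic disturbance $(Q_0,Q_1)$ of the initial state:
$$q(0)=\epsilon^2Q_0,\qquad \dot q(0)=v_0+\epsilon Q_1.\tag{5}$$

A *solution* has absolutely continuous velocity and satisfies (1) and (4) almost everywhere, with measurable $\sigma_j$. The function $\Phi$ is discontinuous only at $z=0$, $w>0$, and a $C^1$ motion meets this set only at isolated times. The right hand side of (1) has linear growth. So solutions exist for all $t\ge0$, by Filippov's existence theorem [8]. We do not need uniqueness, because our statements apply to every solution.

For $y_j<0$, the law (4) gives $(F_j+\epsilon^{-2}y_j)\dot y_j\le0$. Hence
$$\frac{d}{dt}\Big(\tfrac12|\dot q|^2-f\cdot q+\tfrac12\epsilon^{-2}\sum_j\min\{y_j,0\}^2\Big)\le-\mu\sum_jF_j|\mathbf t_j\cdot\dot q|.\tag{6}$$

**Definition 1.** Each of the following properties is required for every solution and all sufficiently small $(Q_0,Q_1)$.

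- The data $D$ are *impact-free* if there are $T>0$ and $\mathbf a\in\mathbb R^M$ such that $\dot q(t)\to v_0+\mathbf a t$ uniformly on $[0,T]$ as $\epsilon\to0$.
- The data $D$ *produce IWC* if there are $c,C,T>0$ such that, for all small $\epsilon$,
$$|\dot q(t)|^2\le|v_0|^2-c\qquad\text{for}\quad C\epsilon\ln\epsilon^{-1}\le t\le T.$$

An outcome is *robust* if it is shared by all data in a neighbourhood of $D$ in $\mathcal D$.

The two outcomes exclude each other. In the second, every limiting motion loses a finite amount of kinetic energy at $t=0$.

## 3 Main Results

For $i=0,1$, let $H_i$ be the set of $m\in\mathbb N$ such that the $m$th Turing machine, on input $m$, halts with output $i$. These sets are *recursively inseparable*: no algorithm halts on every $m$ and returns $i$ whenever $m\in H_i$. Indeed, the machine returning the opposite answer would contradict itself on its own index. In particular, both sets are infinite.

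Theorem 1 says that one mechanism carries out all of these computations.

**Theorem 1.** *Let $\mu,\delta>0$ be rational. There exist $M,N,\mathcal S$, data*
$$D(A)=(\mathbf n_j,\ \mathbf t_j,\ f_0+Af_1,\ v_0)\in\mathcal D$$
*with fixed rational vectors $\mathbf n_j,\mathbf t_j,f_0,f_1,v_0$, and a computable sequence of integers $A_m\to\infty$, with the following properties.*

*(a) If $m\in H_0$, then $D(A_m)$ is robustly impact-free. In the limit, two contacts slip and all the others lift off.*

*(b) If $m\in H_1$, then $D(A_m)$ robustly produces IWC.*

*The normals $\mathbf n_j$ are linearly independent and the friction cone is pointed.*

Theorem 2 gives the consequences for classification.

**Theorem 2.** *Fix $\mu,\delta,M,N,\mathcal S$ as in Theorem 1.*

*(a) No algorithm halts on all rational $D\in\mathcal D$ and returns the correct outcome whenever $D$ has a robust outcome.*

*(b) There is no semialgebraic set $S\subset\mathcal D$ such that the statement "$D$ produces IWC if and only if $D\in S$" holds for a dense set of $D\in\mathcal D$. The same is true for sets definable in any o-minimal expansion of the real field.*

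**Remark 1.** The algorithm in Theorem 2(a) may give wrong answers on all borderline data. So the obstruction is not caused by degenerate cases. Nor is it caused by redundant contacts or wedging, by the last sentence of Theorem 1. Part (b) excludes any finite list of polynomial inequalities, such as sign conditions on $b$ and $P$ or eigenvalue tests. It is an algebraic unsolvability statement in the spirit of Arnold [1].

## 4 Proof of Theorem 1: a mechanism that computes

The mechanism contains a clock and a row of wheels, which the clock advances one step at a time. Its motion has three phases.

- Waiting (Section 4.4): brakes hold the wheels while the initial transients decay.
- Counting (Section 4.5): the wheels execute a program whose input is encoded by $A$. Meanwhile one paradoxical contact stays balanced at its saddle.
- Escape (Sections 4.6 and 4.7): the answer $0$ pushes this contact off its saddle towards lift-off, which opens all but two contacts. The answer $1$ closes a second paradoxical contact, which runs away into IWC.

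### 4.1 Slow-fast setting: the layer problem

The substitution $(\mathbf n_j,\mathbf t_j,\epsilon)\mapsto(\delta\mathbf n_j,\mu\delta\mathbf t_j,\delta\epsilon)$ turns (1) and (4) into the same equations with $\mu=\delta=1$. It preserves everything asserted in Theorem 1. So we take $\mu=\delta=1$.

Following the chart $\kappa_1$ of [10], put
$$t=\epsilon\tau,\qquad q=v_0t+\epsilon^2Q(\tau),\qquad z_j=-\mathbf n_j\cdot Q,$$
and let a prime denote $d/d\tau$. We call $z_j$ the *penetration*, and we call contact $j$ *open* when $z_j<0$. The slip velocity is $\mathbf t_j\cdot v_0+\epsilon\,\mathbf t_j\cdot Q'$. As long as this is positive at all loaded contacts $j\notin\mathcal S$, the motion satisfies exactly the *layer problem*
$$Q''=f+\sum_j\Phi(z_j,z_j')(\mathbf n_j-\sigma_j\mathbf t_j),\qquad \sigma_j=1\ (j\notin\mathcal S),\quad \sigma_j\in\operatorname{Sign}(\mathbf t_j\cdot Q')\ (j\in\mathcal S),\tag{7}$$
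with $(Q,Q')(0)=(Q_0,Q_1)$. In both the full problem and (7) we have $|Q''|\le C(1+|Q|+|Q'|)$, with $C$ independent of $\epsilon$. So (7) is valid on any fixed interval $[0,\tau_1]$ when $\epsilon$ is small.

**Lemma 1.** *Let $\mathcal O$ be an open set of triples $(D,Q,Q')$. Suppose that every solution of (7) with data $D_*$, starting from rest at $Q=0$, lies in $\mathcal O$ at time $\tau_1$. Then so does every solution with $D$ close to $D_*$ and $(Q_0,Q_1)$ small.*

*Proof.* Take solutions $Q^k$ with data tending to $D_*$ and initial values tending to zero. By the growth bound, a subsequence converges in $C^1[0,\tau_1]$ to some $Q$. We may also assume that $\sigma_j^k\rightharpoonup\sigma_j$ weak-$*$ in $L^\infty$.

The times at which $z_j=0$ and $z_j'>0$ are isolated. Hence the normal forces converge boundedly almost everywhere. Wherever $\mathbf t_j\cdot Q'\ne0$, with $j\in\mathcal S$, the numbers $\sigma_j^k$ eventually equal its sign. So $Q$ solves (7) from rest with data $D_*$, and it lies in $\mathcal O$ at time $\tau_1$. The same is then true of $Q^k$ for large $k$ in the subsequence. This excludes a sequence of counterexamples. ∎

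### 4.2 A reversible program

A *counter machine* has finitely many states $\xi$, finitely many counters $c_i\in\mathbb N$ and finitely many instructions. An instruction leads from a state $\xi$ to a state $\xi'$ and does one of the following to one counter: it tests $c_i=0$, it tests $c_i>0$, or it adds $-1$, $0$ or $1$. A test is applicable only if it is true, and subtraction only if $c_i>0$.

The machine is *deterministic* if any two distinct instructions leaving a state are the two tests of one counter. It is *reversible* if the same holds for instructions entering a state. We use the following result, which combines Minsky's theorem on counter machines [12] with Morita's reversible simulation [15]. The latter follows the ideas of Bennett [3].

> For every partial computable function $\psi$ there is a deterministic reversible counter machine, with an initial state $\xi_0$ and a final state $\xi_f\neq\xi_0$ that no instruction leaves, having this property. If $\psi(n)$ is defined and the machine starts in $\xi_0$, with $c_1=n$ and all other counters zero, then it reaches $\xi_f$ with $c_1=\psi(n)$.

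For $n\geq 1$, let $\operatorname{ord}_2n$ be the exponent of $2$ in $n$. We fix such a machine for the function given by $\psi(n)=i$ when $\operatorname{ord}_2n\in H_i$.

We now rewrite the machine as a cyclic list of simple operations on integer *registers*. These are the counters $c_i$, a flag $p_i$ for each counter, a register $s_\xi$ for each state, and a mark $r_I$ for each instruction. Initially $s_{\xi_0}=p_1=1$ and $c_1=n$, and all other registers vanish.

A *gate* has an integer affine form $\ell$ in the registers. It *fires* if $\ell\ge1$, and it then adds a fixed integer vector to the registers. For an instruction $I$ from $\xi$ to $\xi'$ on counter $i$, define two forms as follows.

| Instruction | $\ell_I^-$ | $\ell_I^+$ |
|---|---|---|
| test $c_i=0$ | $s_\xi-p_i$ | $s_{\xi'}-p_i$ |
| test $c_i>0$ | $s_\xi+p_i-1$ | $s_{\xi'}+p_i-1$ |
| add $-1$ | $s_\xi+p_i-1$ | $s_{\xi'}$ |
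| add $0$ or $1$ | $s_\xi$ | $s_{\xi'}$ |

One *cycle* runs through the following gates in order.

1. For each $I$: if $\ell_I^-\ge1$, add $1$ to $r_I$.
2. For each $i$: if $c_i\ge1$, subtract $1$ from $p_i$.
3. For each $I$: if $r_I\ge1$, subtract $1$ from $s_\xi$, add $1$ to $s_{\xi'}$, and perform the addition in $I$, if any.
4. For each $i$: if $c_i\ge1$, add $1$ to $p_i$.
5. For each $I$: if $\ell_I^+\ge1$, subtract $1$ from $r_I$.
6. The *yes* gate, with form $s_{\xi_f}+p_1-1$, and then the *no* gate, with form $s_{\xi_f}-p_1$. These change no register.

**Lemma 2.** *If $\operatorname{ord}_2n\in H_1$, the yes gate eventually fires and the no gate never does. If $\operatorname{ord}_2n\in H_0$, the reverse holds. When one of them first fires, all forms have values at least $-1$.*

*Proof.* Suppose that at the start of a cycle $s$ is the indicator of a state other than $\xi_f$, the marks vanish, and $p_i=\min\{c_i,1\}$. By determinism, step 1 marks exactly the applicable instruction. Step 2 clears the flags, step 3 executes the instruction, and step 4 recomputes the flags. By reversibility, the executed instruction is the only one with $\ell_I^+\geq1$. So step 5 clears its mark, and the hypothesis is restored.

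When $\xi_f$ is reached, step 6 reads the answer. At that moment the counters are nonnegative and all other registers are $0$ or $1$, which gives the bound on the forms. In later cycles no mark becomes positive, so the state and the counters do not change. ∎

Number the gates $l=1,\dots,L$ in order. If gate $i$ has fired $k_i$ times so far, then the form of gate $l$ has the value
$$\ell_l=a_l+b_ln+\sum_i\gamma_{li}k_i,\tag{8}$$
with fixed integers $a_l$, $\gamma_{li}$ and $b_l\in\{0,1\}$. No gate changes a register that it reads, so $\gamma_{ll}=0$. Also $\gamma_{li}=0$ when $i$ is the yes gate or the no gate.

### 4.3 The mechanism

**Two components.** We start with some *core* coordinates and add contacts of two kinds. Here $z$ is a linear form in the coordinates already present, $\mathbf d$ is a vector in those coordinates, and $\mathbf e_x$ is the unit vector of a coordinate $x$.

A *drive* $(z,\mathbf d)$ is one contact together with two new unloaded coordinates, an *idle* coordinate $\beta$ and a *slider* $x$. We set
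$$\mathbf n=-\nabla z+\mathbf e_\beta,\qquad \mathbf t=\mathbf n-\mathbf d+\mathbf e_x.$$
Every slider has initial speed $1$, and $v_0$ has no other nonzero components. So $\mathbf t\cdot v_0=1$, and the reaction in (7) is $F(\mathbf d-\mathbf e_x)$. No force acts on $\beta$. Starting from rest, we therefore have $\beta\equiv0$ and $F=\Phi(z,z')$.

A *brake* with penetration $z$, acting on a core coordinate $X$, has a new unloaded idle coordinate $\bar\beta$ and two contacts. The first belongs to $\mathcal S$ and has
$$\mathbf n=-\nabla z+\mathbf e_{\bar\beta},\qquad \mathbf t=\mathbf e_X.$$
The second is the drive $(z-\bar\beta,-\mathbf n)$. Starting from rest, the two contacts have the same penetration, so the drive cancels the normal reaction of the first contact. Hence $\bar\beta\equiv0$, and the only effect on the core is a force in $-\Phi(z,z')\operatorname{Sign}(X')\,\mathbf e_X$.

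Conditions (2) hold for any assembly of these components. The idle components of the normals form a triangular matrix with unit diagonal, so the normals are independent.

To see that the friction cone is pointed, take a vector whose core components are $0$ and whose idle components are $1$. Choose its slider components to make it orthogonal to every $\mathbf t_j$. Its product with every $\mathbf n_j$ is then positive.

**Constants.** Choose $0<\alpha<1/(L+1)$ with $\cos\alpha$ rational. Choose angles $\theta_l$, with rational sine and cosine, so close to $2\pi l/(L+1)$ that the *windows*
$$[\theta_l-2\alpha,\ \theta_l+4\alpha],\qquad l=1,\dots,L,$$
are disjoint and lie in $(\alpha,2\pi)$. Put
$$J(s_1,s_2)=\int_{s_1}^{s_2}(\cos s-\cos\alpha)\,ds,\qquad V(s)=\max_{-2\alpha\le s_1\le s}J(s_1,s),\qquad \Delta=\int_{-2\alpha}^{4\alpha}V(s)\,ds.$$
We have
$$J(-\alpha,3\alpha)=2\cos\alpha\,(\sin2\alpha-2\alpha)<0.\tag{9}$$
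So, within $[-2\alpha,4\alpha]$, the function $V$ is positive on a single interval, which starts at $-\alpha$ and ends before $3\alpha$. The number $\Delta>0$ will be the length of one step. Choose rationals $K,\nu,\lambda_l$ with
$$K\Delta\ge10,\qquad 0<\nu<\Delta/20,\qquad |\lambda_l-\Delta(\tfrac12-a_l)|<\Delta/20.\tag{10}$$
Three positive integers $B$, $G$, $G_*$ will be fixed later, in this order and independently of $m$.

**Assembly.** The core coordinates are a reference $\rho$, a weight $\omega$, a timer $u$, a clock $\zeta=\zeta_1+\mathrm i\zeta_2$, wheels $X_1,\dots,X_L$, and two output coordinates $W$ and $Z$. There are seven drives, and three brakes on each wheel.

| Component | Penetration |
|---|---|
| reference drive | $\rho$ |
| weight drive | $\omega$ |
| clock drives, $k=1,2$ | $B\rho+\zeta_k-W$ |
| support drive | $\rho-W$ |
| trigger drive | $KX_{\rm no}-\rho-W$ |
| rod drive | $KX_{\rm yes}-\rho+Z-W$ |
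| base brake on $X_l$ | $(1+\cos\alpha)\rho-W$ |
| hold brake on $X_l$ | $\omega-u-W$ |
| logic brake on $X_l$ | $K\big(\lambda_l\rho-b_l\nu\omega-\sum_i\gamma_{li}X_i\big)-W$ |

Write $F_1,F_2$ for the forces of the clock drives. Set $\zeta_*=(-3+\mathrm i)/2$ and
$$\chi=(F_1-BF_{\rm ref})+\mathrm i(F_2-BF_{\rm ref}),\qquad g_l=F_{\rm ref}+\operatorname{Re}\big(e^{-\mathrm i\theta_l}(\chi-\zeta_*F_{\rm ref})\big).$$
We define the load and the directions $\mathbf d$ of the seven drives by requiring that the core equations be
$$\begin{aligned}
&\rho''=4-4F_{\rm ref},\qquad \omega''=4A-4F_{\rm wt},\qquad u''=1,\\
&\zeta''=-\tfrac12+\mathrm i-\tfrac12(1-\mathrm i)\chi,\\
&X_l''\in g_l-(F_{\rm base}+F_{\rm hold}+F_{{\rm logic},l})\operatorname{Sign}(X_l'),\\
&W''=G(F_{\rm ref}-F_{\rm sup}+F_{\rm trig}),\qquad Z''=G_*F_{\rm rod}.
\end{aligned}\tag{11}$$
Apart from the brake terms, the right hand sides are affine in the seven drive forces, with rational coefficients. So (11) defines rational data $D(A)$, with $f_1=4\mathbf e_\omega$. The support and the rod are paradoxical contacts: their diagonal entries in (3) are $-G$ and $-G_*$.

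Until we say otherwise, $Q$ is any solution of (7) for $D(A)$ that starts from rest at $Q=0$, and $A>0$.

### 4.4 Waiting

Near $\tau=0$ all contact forces are $\mathcal O(\tau)$, so $Q''=f+\mathcal O(\tau)$. Hence, for small $\tau>0$, the trigger and the rod are open. The other five drives satisfy $z>0$ and $z+z'>0$, where the contact law is linear. Let $\tau_*\in(0,\infty]$ be the first positive time at which the penetration of the trigger vanishes.

While these five drives remain linear and $\tau<\tau_*$, we have $W''=G(W+W')$. This is the saddle of [10], and the solution sits on it: $W=0$. Direct substitution gives the other linear variables:
$$\rho=1-(1+2\tau)e^{-2\tau},\qquad \phi:=F_{\rm ref}=1+(2\tau-1)e^{-2\tau},\qquad \omega=A\rho,\qquad u=\tfrac12\tau^2,\tag{12}$$
$$\zeta=\zeta_*+\tfrac{1-\mathrm i}2e^{\mathrm i\tau}+e^{-(1+\mathrm i)\tau/2},\qquad \chi=\zeta+\zeta'=\zeta_*+e^{\mathrm i\tau}+\tfrac{1-\mathrm i}2e^{-(1+\mathrm i)\tau/2}.\tag{13}$$
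The functions $\rho$ and $\phi=\rho+\rho'$ are positive for $\tau>0$. The ratios $|\zeta|/\rho$ and $|\chi|/\phi$ are bounded, both near $0$ and at infinity. Fix $B$ larger than both bounds. Then the five drives stay linear.

So (13) and $W=0$ hold up to $\tau_*$. The formulas (12) hold for all $\tau$, because the equations for $\rho,\omega,u$ involve no other coordinates. Up to $\tau_*$ we obtain, for some integer $C_0$,
$$|g_l|\le C_0\phi,\qquad g_l=1+\cos(\tau-\theta_l)+\mathcal O(e^{-\tau/2}).\tag{14}$$

We now choose the weight. Given $m$, take $\tau_0\in2\pi\mathbb N$ and positive integers $n,A$ with $\operatorname{ord}_2n=m$ and
$$\tau_0>\tau_{\min},\qquad \tfrac12\tau_0^2+\tau_0+C_0<A<\tfrac12\tau_0^2+(1+\alpha)\tau_0,\qquad |\nu A-n\Delta|<\Delta/20.\tag{15}$$
Here $\tau_{\min}$ is a fixed integer, independent of $m,G,G_*$. It is large enough for the finitely many requirements below that are introduced by "for large $\tau_0$".

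Such a choice exists. The numbers $n\Delta/\nu$ with $\operatorname{ord}_2n=m$ form an arithmetic progression, while the length of the interval allowed for $A$ tends to infinity with $\tau_0$. So we can take $A$ to be the integer nearest to a suitable member of the progression.

The conditions (15) are strict inequalities between computable real numbers, so a search finds a solution. This defines the computable sequence $A_m$. Since $n\ge2^m$, we have $A_m\to\infty$. From now on $A=A_m$.

We shall use the following fact repeatedly. A wheel at rest stays at rest while its total brake force is at least $|g_l|$, because $(X_l')^2$ cannot then increase.

**Proposition 1.** *All wheels are at rest on $[0,\tau_0]$, and $\tau_*>\tau_0$. The hold brakes exert no force for $\tau_0+\alpha\le\tau\le\tau_*$.*

*Proof.* Up to $\tau_*$, a hold brake has
$$z=A\rho-\tfrac12\tau^2,\qquad z+z'=A\phi-\tfrac12\tau^2-\tau.$$
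The ratio $\rho/\tau^2=4\int_0^1se^{-2\tau s}ds$ is decreasing, and $A\rho(\tau_0)>\frac12\tau_0^2$ for large $\tau_0$. So $z>0$ on $(0,\tau_0]$.

We have $\phi\ge\tau$ on $[0,\frac12]$ and $\phi\ge1$ on $[\frac12,\infty)$. With (15), this gives $(A-C_0)\phi\ge\frac12\tau^2+\tau$ on $[0,\tau_0]$. Thus $F_{\rm hold}\ge C_0\phi\ge|g_l|$ there. The wheels do not move, and the trigger stays open.

For large $\tau_0$ and $\tau\ge\tau_0$, we have $A\phi\le A+\alpha$. The upper bound on $A$ in (15) then gives $z+z'<0$ for $\tau\ge\tau_0+\alpha$. ∎

### 4.5 Counting

We repeat the windows with period $2\pi$, starting from $\tau_0$. In this section the constants do not depend on $m$, $G$ or $G_*$, and all statements hold up to $\tau_*$.

Outside its windows, wheel $l$ satisfies $\cos(\tau-\theta_l)\le\cos2\alpha$. Also $F_{\rm base}=(1+\cos\alpha)\phi$. So (14) shows that, for large $\tau_0$, the base brake alone keeps a resting wheel at rest outside its windows.

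**Lemma 3.** *Suppose that wheel $l$ enters one of its windows at rest, and that its logic brake is open throughout. Let $s\in[-2\alpha,4\alpha]$ denote $\tau-\theta_l$ modulo $2\pi$. Then*
$$X_l'\ge0,\qquad X_l'=V(s)+\mathcal O(e^{-\tau/2})$$
*in the window. The wheel ends the window at rest, having advanced by $\Delta+\mathcal O(e^{-\tau/2})$.*

*Proof.* Only the base brake acts. We have $g_l+F_{\rm base}>0$ and
$$g_l-F_{\rm base}=\cos s-\cos\alpha+\mathcal O(e^{-\tau/2}).$$
The inclusion for $X_l'$ has a unique solution, since Sign is monotone. It is given by Skorokhod's reflection formula
$$X_l'(\tau)=\max_{\tilde\tau}\int_{\tilde\tau}^\tau(g_l-F_{\rm base}),$$
where $\tilde\tau$ runs from the start of the window to $\tau$. This gives the estimate for $X_l'$, and hence for the advance.

By (9), $J(s_1,4\alpha)<0$ for all $s_1\in[-2\alpha,4\alpha)$. Since also $\cos4\alpha<\cos\alpha$, there is a $c>0$ with $J(s_1,4\alpha)\le-c(4\alpha-s_1)$. So for large $\tau_0$ the maximum is exactly zero at the end of the window. ∎

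**Proposition 2.** *In the $k$th period after $\tau_0$, wheel $l$ makes the step of Lemma 3 if gate $l$ fires in the $k$th cycle of the program with input $n$. At all other times the wheel is at rest.*

*Proof.* We use induction over the windows. Suppose that the claim holds up to the start of a window of wheel $l$, and that gate $i$ has fired $k_i$ times. The errors in Lemma 3 are bounded by a geometric series, so
$$|X_i-k_i\Delta|\le Ce^{-\tau_0/2}\qquad\text{for all } i.$$
This bound is independent of the number of steps.

During the window the other wheels are at rest, and $\gamma_{ll}=0$. So the penetration $z$ of the logic brake on wheel $l$ satisfies
$$\big|z-K\Delta(\tfrac12-\ell_l)\big|\le\tfrac15K\Delta,\qquad \big|z+z'-K\Delta(\tfrac12-\ell_l)\big|\le\tfrac15K\Delta.\tag{16}$$
To see this, compare $z$ with (8). There are four errors, each at most $K\Delta/20$ for large $\tau_0$. They come from replacing $\rho$ or $\phi$ by $1$, then $\lambda_l$ by $\Delta(\frac12-a_l)$, then $\nu A$ by $n\Delta$, and finally $X_i$ by $k_i\Delta$. For the first we use $A\le\tau_0^2$.

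If $\ell_l\ge1$, then (16) shows that the logic brake is open, and Lemma 3 applies. If $\ell_l\le0$, then $z>0$ and the brake force is at least $\frac3{10}K\Delta\ge3>|g_l|$. The wheel then stays at rest. ∎

**Remark 2.** An open brake exerts exactly zero force, and a closed one holds its wheel exactly still. So errors in the wheel positions do not affect the length of later steps. This is why one mechanism can run for arbitrarily many cycles.

### 4.6 Escape: lift-off

Let $m\in H_0$. We call every contact other than the reference and the weight *secondary*. A secondary contact has penetration $z_j=\bar z_j-W$, where $\bar z_j$ does not involve $W$.

**Proposition 3.** *If $G$ is large enough, independently of $m$ and $G_*$, then $\tau_*<\infty$, and for all $\tau\ge\tau_*+1$ every secondary contact satisfies $z_j<0$, $z_j'<0$ and $z_j''\le-2$.*

*Proof.* All constants in this proof are independent of $m$, $G$ and $G_*$.

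*The state at $\tau_*$.* By Lemma 2 and Proposition 2, the time $\tau_*$ is finite and occurs during the first step of the no wheel. The yes wheel has not moved, so the rod has been open and $Z=0$.

At $\tau_*$ we have $X_{\rm no}=\rho/K$, which is close to $1/K\in(0,\Delta/10]$. This point is interior to the step, where $V>0$. By Lemma 3 there is therefore a constant $c_0\in(0,1]$ such that, for large $\tau_0$,
$$\bar z_{\rm trig}(\tau_*)=0,\qquad \bar z_{\rm trig}'(\tau_*)\ge2c_0.$$

Let $\Lambda=1+\max_j\max\{0,\bar z_j,\bar z_j'\}$, taken over the secondary contacts. We claim that $\Lambda(\tau_*)\le C$. For the logic brakes, (16) holds at $\tau_*$ for every $l$, because $\gamma_{l,\rm no}=0$. Moreover $\ell_l\geq-1$, by Lemma 2. For the hold brakes, $\bar z_j$ and $\bar z_j'$ are negative, by (15) and $\tau_*>\tau_0+2$. For the remaining contacts the claim follows from (12), (13) and Lemma 3.

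*The sign of $W$.* We have $F_{\rm sup}\le\max\{\phi-W-W',0\}$ and $\phi\ge1$. So, for $\tau\ge\tau_*$,
$$W''\ge G\min\{1,W+W'\}+GF_{\rm trig}.\tag{17}$$
Gronwall's inequality, applied to the negative parts of $W$ and $W'$, gives $W,W'\ge0$. Hence $W''\ge0$ as well.

*A short interval.* It follows that every secondary force is at most $2\Lambda$. For large $\tau_0$ we also have $|\rho''|,|\omega''|\le1$. So, while the rod is open, (11) gives $|\bar z_j''|\le C\Lambda$, and hence $\Lambda'\le C\Lambda$.

At $\tau_*$ we have $\bar z_{\rm rod}\le-\frac12$ and $\bar z_{\rm rod}'\le0$. Hence there are constants $\eta\in(0,1]$ and $C_1$ such that
$$\Lambda\le C_1,\qquad \bar z_{\rm trig}'\ge c_0,\qquad \bar z_{\rm rod}<0\qquad\text{on }[\tau_*,\tau_*+\eta].$$

On this interval $W''\ge Gc_0/2$ almost everywhere. If $W+W'\ge c_0/2$, this follows at once from (17). Otherwise $W'<c_0/2$ at all times since $\tau_*$, because $W'$ is nondecreasing. Then $z_{\rm trig}\ge0$ and $z_{\rm trig}'\ge c_0/2$. So $F_{\rm trig}\ge c_0/2$, and (17) again gives the claim.

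*Opening the contacts.* Take $G$ with $Gc_0\eta^2/4>C_1$. At time $\tau_*+\eta$ both $W$ and $W'$ exceed $C_1$. So $z_j<0$ and $z_j'<0$ for all secondary contacts.

While these contacts are open, $W''=G\phi\ge G$ and $|\bar z_j''|\le C_2$ for a constant $C_2$. Taking also $G>C_2+2$, we obtain $z_j''\le-2$. So they remain open for all later times. ∎

We fix this value of $G$.

*Proof of Theorem 1(a).* Consider data $D$ near $D(A_m)$. When the secondary contacts are open and the other two are linear, the pair $\mathbf z=(z_{\rm ref},z_{\rm wt})$ satisfies
$$\mathbf z''=-b-P(\mathbf z+\mathbf z'),$$
with $b$ and $P$ as in (3), restricted to these two contacts. For $D(A_m)$ we have $P=4I$ and $b=-(4,4A)$. So the equilibrium $\mathbf z=(1,A)$, $\mathbf z'=0$ is exponentially stable.

Take a small open sublevel set $U$ of a strict quadratic Lyapunov function at this equilibrium. For all $D$ near $D(A_m)$, the set $U$ is forward invariant and lies in the linear regime. By Proposition 3 and continuity, we can also arrange that $z_j''\le-1$ on $U$ for every secondary contact, as long as these contacts are open. Hence the conditions
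$$(\mathbf z,\mathbf z')\in U,\qquad z_j<0,\quad z_j'<0\quad\text{for all secondary }j$$
define an open, forward invariant set.

By Proposition 3 and (12), all solutions from rest for $D(A_m)$ lie in this set at a common time $\tau_1$. By Lemma 1, so do all solutions with nearby data and small disturbances.

After $\tau_1$ the two remaining forces converge exponentially, so $Q'=\mathbf a\tau+\mathcal O(1)$ for a vector $\mathbf a$ depending only on $D$. In the original variables,
$$\dot q=v_0+\mathbf at+\mathcal O(\epsilon).$$
This is valid as long as the two loaded contacts slip forwards, which they do on an interval $[0,T]$ independent of $\epsilon$. For secondary contacts, $\mathbf n_j\cdot\mathbf a\ge1$, so they lift off. ∎

### 4.7 Escape: impact without collision

Let $m\in H_1$. We now connect the microscopic scale with the scale on which velocities change by $\mathcal O(1)$. In [10] this is done in a directional chart around the unstable manifold. Here an invariant cone around the unstable direction is enough.

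Write $z$ for the penetration of the rod and $F=z+z'$. Let $\Xi$ consist of all components of $Q$ except $Z$, and put
$$E=|f|+|\Xi|+|\Xi'|,\qquad \mathcal C=\{z>0,\ z'>0,\ E<F\}.$$

**Proposition 4.** *If $G_*$ is large enough, independently of $m$, then for all $D$ near $D(A_m)$ the set $\mathcal C$ is forward invariant under (7). Within $\mathcal C$ we have $z''\ge F$ and $|Q''|\le C_3F$ for a constant $C_3$. For $D=D(A_m)$, all solutions from rest lie in $\mathcal C$ at a common time $\tau_1$.*

*Proof.* In the first part of the proof, the constants are independent of $m$ and $G_*$. For nearby data we have $-\mathbf n_{\rm rod}\cdot\mathbf e_Z\ge\frac12$. So within $\mathcal C$,
$$|Q|+|Q'|\le C(E+F)\le2CF,$$
and every contact force is $\mathcal O(F)$.

The reaction vector of the rod is $G_*\mathbf e_Z+\mathcal O(1)$, and all other reaction vectors are $\mathcal O(1)$. Also $|f|<F$. Hence
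$$Q''=G_*F\,\mathbf e_Z+\mathcal O(F),\qquad z''\ge(\tfrac12G_*-C)F,\qquad E'\le CF.$$
Fix $G_*\geq2$ with $\frac12G_*-C>C+1$. Then $z''\ge F$ and $F'\geq z''>E'$. This proves the invariance and the two bounds.

Now let $D=D(A_m)$. The no wheel never moves, so $\tau_*=\infty$ and Proposition 2 holds for all time. The rod acts only on $Z$ and on its own slider, whose component in $Q$ equals $-Z/G_*$. All other components of $Q$ and $Q'$ grow at most polynomially.

Clearly $Z,Z'\ge0$. After the first step of the yes wheel, $KX_{\rm yes}\geq9$ for large $\tau_0$, and $X_{\rm yes}'\geq0$. From then on $z>0$ and $F\ge Z+Z'+1$, so
$$Z''\ge G_*(Z+Z'+1).$$
Thus $Z$ and $Z'$ grow at least exponentially. On the other hand $z'=Z'+\mathcal O(1)$, and $E$ is at most $(Z+Z')/G_*$ plus a polynomial in $\tau$. These bounds are the same for all solutions, so all of them lie in $\mathcal C$ at some time $\tau_1$. ∎

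*Proof of Theorem 1(b).* By Proposition 4 and Lemma 1, all solutions with nearby data and small disturbances lie in $\mathcal C$ at time $\tau_1$, provided that $\epsilon$ is small.

Choose $\kappa>0$ so that all contacts $j\notin\mathcal S$ have slip velocity at least $\frac12$ whenever $\epsilon|Q'|\le\kappa$. Let $\tau_2$ be the first time at which $\epsilon|Q'|=\kappa$. Equation (7) is valid until then.

Within $\mathcal C$ we have $z''\ge F\geq z'$, so $z'$ grows at least exponentially. Hence $\tau_2=\mathcal O(\ln\epsilon^{-1})$. Moreover,
$$\kappa-\mathcal O(\epsilon)\le\epsilon\int_{\tau_1}^{\tau_2}|Q''|\,d\tau\le C_3\,\epsilon\int_{\tau_1}^{\tau_2}F\,d\tau.$$
So by time $\epsilon\tau_2$ the friction at the rod has dissipated at least
$$\tfrac12\epsilon\int_{\tau_1}^{\tau_2}F\,d\tau\ \ge\ c:=\frac{\kappa}{4C_3}.$$

The energy inequality (6) holds for the full problem, whatever happens after $\tau_2$. It gives
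$$\tfrac12|\dot q(t)|^2\le\tfrac12|v_0|^2-c+f\cdot q(t)+\mathcal O(\epsilon)\qquad\text{for }t\ge\epsilon\tau_2.$$
It also bounds $\dot q$ on $[0,1]$ uniformly in $\epsilon$, so $f\cdot q(t)=\mathcal O(t+\epsilon^2)$. For $T$ and $\epsilon$ small, we conclude that $|\dot q(t)|^2\le|v_0|^2-c$ on $[\epsilon\tau_2,T]$. ∎

The independence of the normals and the pointedness of the friction cone were shown in Section 4.3. So Theorem 1 is proved.

## 5 Proof of Theorem 2: no classification exists

For (a), suppose that such an algorithm exists. Given $m$, compute $A_m$ and apply the algorithm to $D(A_m)$. This procedure halts for every $m$. By Theorem 1 it separates $H_0$ from $H_1$, which is impossible.

For (b), suppose that $S$ is semialgebraic and gives the correct answer on a dense set. Let $S^*$ be the interior of the closure of $S$, both taken in $\mathcal D$. Then $S^*$ is semialgebraic.

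If $m\in H_1$, then $S$ is dense near $D(A_m)$, so $D(A_m)\in S^*$. If $m\in H_0$, then $S$ has empty interior near $D(A_m)$. It therefore has lower dimension than $\mathcal D$ there, and so does its closure [6]. Hence $D(A_m)\notin S^*$.

The set $\{A\in\mathbb R: D(A)\in S^*\}$ is a finite union of points and intervals. So it contains either all large $A$ or none. This is a contradiction, because $H_0$ and $H_1$ are infinite and $A_m\to\infty$. The properties of $S$ used here hold in every o-minimal expansion of the real field [6]. ∎

## 6 Discussion

The rigid problem for $D(A_m)$ always has a smooth solution in which the reference and the weight slip, with forces $1$ and $A_m$, while the other contacts lift off. By Section 4.6, this mode is stable under regularization, whether $m$ belongs to $H_0$ or to $H_1$. The matrix $P$ in (3) does not depend on $m$ at all. So the usual tests of consistency and stability cannot tell the two cases apart. The difference lies in whether the compliant system reaches the stable mode.

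The counting phase lasts a time $2\pi\epsilon k+\mathcal O(\epsilon)$, where $k$ is the number of steps taken by the counter machine. On $H_0\cup H_1$, the number $k$ exceeds every computable function of $m$ for some $m$. Otherwise a bounded simulation would separate the two sets. A sufficiently stiff and accurate computation does reveal each robust outcome in Theorem 1, but the duration of the microscopic phase has no computable bound.

Our theorems concern the selection of a motion. They do not conflict with existence results for rigid models [9, 19]. They show that a rigid model whose outcome can always be computed must disagree with the compliant limit on an open set of data. Várkonyi [20] found that the stability of a mode can depend on the chosen stiffness and damping. The obstruction here is different, since the contact law is fixed and completely known.

There are limits to what we have proved.

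- The number of contacts is fixed but large, and we have not tried to reduce it. The neighbourhoods in Theorem 1 depend on $m$.
- The vectors $\mathbf n_j$ and $\mathbf t_j$ describe a general mechanism with ideal linkages. We make no claim for a single free body.
- The brakes start with zero slip velocity. The case in which every contact slips remains open.
- We have treated only the linear law (4), with $\delta>0$.

## 7 Conclusions

We have studied the stiff limit of a mechanism with many compliant frictional contacts, starting from a state without collision. On the microscopic scale, such a mechanism can simulate a reversible counter machine for any number of steps. The instability that produces IWC for one contact then turns the result of the computation into a macroscopic outcome.

As a consequence, the explicit criteria known for one contact, and the finite classification known for two, cannot be extended to a rule that predicts IWC for any number of contacts. The regularization may select an outcome that is stable under all small changes of the data. Even so, no algorithm and no finite system of polynomial inequalities can say in general which outcome it is.
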